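\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{claim}{Claim}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{u^\star}
\newcommand{\EE}{\mathcal{E}}

\title{\scshape Undominated screening for breakthroughs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which incentives for prompt disclosure can be ruled out without knowing when there will be anything to disclose? In the model of Curello and Sinander (2025), the answer was known only for an affine old technology. We treat arbitrary concave technologies. In every undominated mechanism, the agent's utility starts high enough, declines, skips the affine parts of the old frontier, and obeys a speed limit. These conditions are sharp: a mechanism meets them if and only if every slowed-down copy of it is undominated. No slowing is needed if either frontier is piecewise affine. For smooth frontiers, a differential equation decides the borderline cases: a regular mechanism that touches the speed limit must fall at least $3/2$ times as fast as the limit does.
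\end{abstract}

\section{Introduction}

People who discover a better way of working do not always gain from saying so. An organisation that wants to hear of such discoveries at once must commit to rewards for speaking up and penalties for continued silence. The best scheme depends on when the discovery is expected, and the organisation may know very little about this. It is therefore natural to ask which schemes can be discarded whatever one expects.

Curello and Sinander (2025; henceforth CS) pose this question in a general model, and prove two main theorems. The first answers it when the old technology's utility possibility frontier is affine: only deadline mechanisms are undominated. The second allows general concave frontiers, and finds that the agent's utility declines from one given level toward another. But it concerns only mechanisms that are optimal for a distribution with unbounded support and no atom at zero, and it comes with no converse. Outside the affine case, it leaves open which mechanisms are undominated, and even whether optimal mechanisms are monotone when the discovery is sure to come by some date.

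In this paper, we characterise the undominated mechanisms for all of the frontiers that CS allow. Both of their theorems follow as special cases.

\subsection{Overview of model and results}

An agent privately observes the arrival of a new technology, and can prove its arrival to a principal. The principal commits to the flow utility $x_t$ that the agent receives while silent, and rewards disclosure at time $t$ with the present value $X_t$ of the rest of this flow. A mechanism is \emph{undominated} if no other does at least as well for the principal at every arrival time, and better at some.

Theorem~\ref{thm:nec} states that every undominated mechanism is \emph{graduated}. This means that $x$ is decreasing and avoids the interior of every affine piece of the old frontier, that the initial reward $X_0$ is at least the level that the principal would choose under the new technology, and that $x_t \le \Gamma(X_t)$ for an explicit function $\Gamma$. The last condition caps the rate at which the reward may fall, so we call it the \emph{speed limit}. The theorem makes no reference to a distribution. Optimal mechanisms are thus monotone for every distribution, and each of CS's two distributional hypotheses is needed for only one endpoint of the path (Proposition~\ref{prop:opt}).

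One might conjecture that every graduated mechanism is undominated. This is false, but only just. A mechanism is graduated if and only if each slowed-down copy $t \mapsto x_{\theta t}$, $\theta<1$, is undominated (Theorem~\ref{thm:conv}). For a given flow $x$, the two properties therefore agree at all discount rates but at most one. They always agree if either frontier is piecewise affine (Corollary~\ref{cor:poly}).

The exceptions arise at times when the speed limit binds. We give an exact local test for such times, valid for all frontiers (Proposition~\ref{prop:exact}). For smooth frontiers, we reduce it to uniqueness for a scalar differential equation (Theorem~\ref{thm:smooth}). Under a little more regularity, the test is that $x_t$ must fall at least $3/2$ times as fast as $\Gamma(X_t)$ at the moment of contact. The constant does not depend on the frontiers or on the discount rate.

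In unemployment insurance, the speed limit says that work must pay: benefits may never exceed the after-tax income of a worker who starts a job at that date.

\subsection{Related literature}

The closest work is CS, which builds on the model of a proposing agent due to Armstrong and Vickers (2010). We take from CS the model, the dominance criterion, and the fact that undominated mechanisms keep the agent indifferent. Two of our tools also originate there: the idea of front-loading, and the rewriting of payoffs \eqref{eq:tilt}, which CS use on affine pieces of the old frontier. For smooth Bayesian optima, the speed limit is implicit in their Euler equation. CS derive monotonicity from a solution of that equation, which they construct under unbounded support. We argue directly instead, combining front-loading with its reverse and with ironing in the manner of Myerson (1981).

Undominated mechanisms have been studied in other settings by Manelli and Vincent (2007) and B\"orgers, Li and Wang (2024). Gan and Li (2026) characterise them in a model of nested choice sets, which covers a static variant of CS's problem in which the agent knows the arrival time from the outset. Nearest in form to our results is the analysis of monopoly regulation by Mishra and Patil (2024). They find that a weak inequality is necessary for undominatedness, that its strict version is sufficient, and that the mechanism which meets it with equality throughout is dominated. We find the same pattern, and go on to decide the cases in between. That undominatedness can hinge on the solvability of a differential equation is familiar from statistical admissibility (Brown, 1971).

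\subsection{Roadmap}

The model and the principal's problem are recalled in \S\ref{sec:model} and \S\ref{sec:problem}. Necessary conditions are derived in \S\ref{sec:nec}, their converses in \S\ref{sec:conv}, and the smooth case is settled in \S\ref{sec:smooth}. Unemployment insurance is the subject of \S\ref{sec:ui}. The appendices contain complete proofs.

\section{Model}\label{sec:model}

The model is that of CS. Time $t \in \R_+$ is continuous, and both parties discount at rate $r>0$. When the agent's flow utility is $u \ge 0$, the principal's is $F^0(u)$ under the old technology and $F^1(u) \ge F^0(u)$ under the new. The frontiers $F^0,F^1:[0,\infty)\to[-\infty,\infty)$ are concave and upper semi-continuous, with unique peaks $u^0>u^1\ge 0$, and $F^0$ is finite on $(0,u^0]$. We write $F^{j-}$ and $F^{j+}$ for left- and right-hand derivatives. The words `increasing' and `decreasing' have their weak sense.

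Let $\us$ be the greatest $u\in[0,u^0)$ at which the frontiers share a supergradient, or zero if there is none; thus $\us\le u^1$.\footnote{We exclude $u^0$ itself, as is implicit in CS's statement that $\us\le u^1$. Our numbering of their results follows the arXiv version of March 2025.} Like CS, we assume that $\us$ is a strict local maximum of $F^1-F^0$.

The new technology arrives at a time $\tau$ with distribution function $G$. Only the agent sees this. She may verifiably disclose it at any time from $\tau$ on, after which the principal may use it.

The principal commits to measurable maps $x^0$ and $X^1$, where $x^0_t\ge0$ is the agent's flow utility if she has not disclosed by $t$, and $X^1_t\in[0,\infty]$ is her continuation utility if she discloses at $t$. The pair is \emph{incentive-compatible (IC)} if, for all $t<t'$,
\[
X^1_t\ge r\int_t^{t'}e^{-r(s-t)}x^0_s\,\dd s+e^{-r(t'-t)}X^1_{t'}
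\quad\text{and}\quad
X^1_t\ge r\int_t^{\infty}e^{-r(s-t)}x^0_s\,\dd s .
\]

\section{The principal's problem}\label{sec:problem}

\subsection{Undominated and optimal mechanisms}

If the breakthrough occurs at $t$, an IC pair earns the principal
\[
\pi_t=r\int_0^te^{-rs}F^0(x^0_s)\,\dd s+e^{-rt}F^1(X^1_t),
\]
where $F^1(\infty)=-\infty$. Her expected payoff is $\Pi_G=\int\pi_t\,G(\dd t)$. One IC pair is \emph{weakly better} than another if its $\pi_t$ is at least as high for every $t$. It \emph{dominates} the other if, in addition, its $\pi_t$ is strictly higher for some $t$. (CS compare $\Pi_G$ across all $G$, which is equivalent.) A pair is \emph{optimal for $G$} if it is undominated and maximises $\Pi_G$.

For a measurable $x:\R_+\to[0,u^0]$, write $X_t=r\int_t^\infty e^{-r(s-t)}x_s\,\dd s$. The pair $(x,X)$ is always IC.

\begin{lemma}\label{lem:reduce}
(a) Every undominated IC pair has the form $(x,X)$, up to a null set of values of $x$. (b) For every IC pair, some pair of the form $(x,X)$ is weakly better.
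\end{lemma}

Part (a) is Lemma~0 and Proposition~0 of CS. Part (b) also follows from their results; Appendix~\ref{app:back} has a short direct proof. From now on, a \emph{mechanism} is a measurable $x:\R_+\to[0,u^0]$, and the corresponding capital letter denotes its present value. Mechanisms that agree almost everywhere (a.e.) are identified. By the lemma, a mechanism is undominated exactly if no other mechanism dominates it.

\subsection{Tilting the frontiers}

For $\alpha\in\R$, let $F^j_\alpha(u)=F^j(u)-\alpha u$. The agent's total payoff is $X_0$ whenever the breakthrough occurs, so
\begin{equation}\label{eq:tilt}\tag{T}
\pi_t(x)=\alpha X_0+r\int_0^te^{-rs}F^0_\alpha(x_s)\,\dd s+e^{-rt}F^1_\alpha(X_t)
\quad\text{for all $t$ and $\alpha$.}
\end{equation}
Hence a modification that preserves $X_0$ is weakly better if, for some $\alpha$, it moves $x$ toward a peak of $F^0_\alpha$ and $X$ toward a peak of $F^1_\alpha$. We are free to choose $\alpha$ to suit the modification.

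\section{Graduated mechanisms}\label{sec:nec}

In this section, we derive necessary conditions for undominatedness. They involve two objects, both determined by the frontiers.

The first is the set $\EE$ obtained from $[\us,u^0]$ by deleting every open subinterval on which $F^0$ is affine. It is $\{\us,u^0\}$ if $F^0$ is affine, and $[\us,u^0]$ if $F^0$ is strictly concave.

The second is the function $\Gamma$ on $(\us,u^0]$ given by $\Gamma(u^0)=u^0$ and
\[
\Gamma(v)=\text{the least maximiser on $[0,u^0]$ of }\ u\mapsto F^0(u)-F^{1-}(v)\,u
\qquad\text{for $v<u^0$.}
\]
Roughly, $\Gamma(v)$ is the point at which the old frontier has the slope that the new one has at $v$. This function is increasing and left-continuous, satisfies $\Gamma(v)>v$ for $v<u^0$, and equals $u^0$ on $(u^1,u^0]$ (see Appendix~\ref{app:back}).

\begin{definition}\label{def:grad}
A mechanism is \emph{graduated} if it has a right-continuous version $x$ such that
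\begin{enumerate}[label=(\alph*),nosep]
\item $x$ is decreasing, with values in $\EE$,
\item $X_0\ge u^1$, and
\item $x_t\le\Gamma(X_t)$ whenever $X_t>\us$.
\end{enumerate}
\end{definition}

We always work with this version. Since $\dot X=r(X-x)$, condition (c) says that the reward falls at a rate of at most $r[\Gamma(X)-X]$.

\subsection{Only graduated mechanisms are undominated}

\begin{theorem}\label{thm:nec}
Every undominated mechanism is graduated.
\end{theorem}

The proof is in Appendix~\ref{app:nec}. Its main idea is to establish the speed limit first, and to deduce monotonicity from it.

\begin{proof}[Sketch proof]
Suppose that $x_t>\Gamma(X_t)$, and tilt by $\alpha=F^{1-}(X_t)$, so that the tilted frontiers peak at $\Gamma(X_t)$ and $X_t$. Hold the flow at $\Gamma(X_t)$ until the reward rejoins its old path. The flow is now at its peak, while the reward falls away from its own peak more slowly than before. By \eqref{eq:tilt}, this is an improvement.

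Now suppose that $x$ is not decreasing. Then on some interval, replacing $x$ by its discounted average $a$ lowers $X$. Tilt so that $F^0_\alpha$ peaks at $a$. The flow has again moved to its peak. The danger is that the reward drops below the peak of $F^1_\alpha$. But the original flow exceeded $a$ near the end of the interval, and the speed limit allows this only while the reward is above that peak. So this too is an improvement.
\end{proof}

\begin{remark}
The assumption that $\us$ is a strict local maximum is used just once, to show that $X\ge\us$. Without it, the same proof shows that each undominated mechanism has the same payoffs as a graduated one.
\end{remark}

\subsection{Optimal mechanisms}

\begin{proposition}\label{prop:opt}
Let $x$ be optimal for an arbitrary distribution $G$. Then $x$ is graduated. If $G(0)=0$, then $x_0=u^0$. If $G$ has unbounded support, then $\lim_{t\to\infty}x_t=\us$.
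\end{proposition}

The proof is in Appendix~\ref{app:opt}. Imposing both hypotheses at once yields Theorem~2 of CS. Neither endpoint property holds for all $G$, as Example~\ref{ex:quad} below shows.

\section{Undominated graduated mechanisms}\label{sec:conv}

In this section, we ask which graduated mechanisms are undominated. The frontiers remain arbitrary.

\subsection{An exact test}

\begin{definition}
Let $x$ be graduated, and let $X_{t_0}>\us$. Call $t_0$ a \emph{contact time} if $x_{t_0}>\Gamma(v)$ for every $v\in(\us,X_{t_0})$. A \emph{stretch} of $x$ at $t_0$ is a mechanism $y$ such that $Y=X$ on $[0,t_0]$, $\pi_t(y)\ge\pi_t(x)$ for all $t$ in a right-neighbourhood of $t_0$, and $Y_t>X_t$ for some times $t$ arbitrarily close to $t_0$.
\end{definition}

At a contact time, the speed limit binds, and the current flow cannot be sustained for any length of time without breaking it. A stretch slows the decline of the reward at no short-run cost to the principal. Nothing is required of its payoffs at later times.

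\begin{proposition}\label{prop:exact}
A mechanism is undominated if and only if it is graduated and has no stretch at any contact time. In particular, a graduated mechanism without contact times is undominated.
\end{proposition}

The proof is in Appendix~\ref{app:exact}. It shows that a dominating mechanism must first depart from $x$ by raising the reward, that it can do so only at a contact time, and that any such departure can be completed to a dominating mechanism.

\subsection{Slowing down}

For $\theta>0$, let $x^\theta_t=x_{\theta t}$. When $\theta<1$, this is $x$ run more slowly.

\begin{theorem}\label{thm:conv}
A mechanism $x$ is graduated if and only if $x^\theta$ is undominated for every $\theta\in(0,1)$.
\end{theorem}

The reason is that slowing down raises the reward attached to each flow level, which removes all contact times. The proof is in Appendix~\ref{app:conv}.

Thus every graduated mechanism is an a.e.\ limit of undominated ones, and Theorem~\ref{thm:nec} cannot be strengthened by any condition that survives such limits. Moreover, each family $(x^\theta)_{\theta>0}$ contains at most one mechanism that is graduated but dominated. Replacing $x$ by $x^\theta$ amounts to replacing $r$ by $r/\theta$. So for a given flow, Definition~\ref{def:grad} characterises undominatedness at all discount rates but at most one.

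\subsection{Finitely many allocations}

\begin{corollary}\label{cor:poly}
If $F^0$ or $F^1$ is piecewise affine on $[\us,u^0]$, with finitely many pieces, then a mechanism is undominated if and only if it is graduated.
\end{corollary}

\begin{proof}
In either case, $\Gamma$ takes finitely many values. Being increasing and left-continuous, it is constant on a left-neighbourhood of each point. There are therefore no contact times.
\end{proof}

To be concrete, let $\EE$ consist of $u^0=a_0>\dots>a_n=\us$. Let $\alpha_k$ be the slope of $F^0$ on $[a_k,a_{k-1}]$, and let $b_k$ be the greatest maximiser of $F^1_{\alpha_k}$. Then $a_{k-1}\le\Gamma(v)$ exactly if $v>b_k$. The undominated mechanisms are therefore precisely those that step down from $a_{k-1}$ to $a_k$ at deadlines $0\le T_1\le\dots\le T_n\le\infty$ such that
\[
X_0\ge u^1\quad\text{and}\quad X_{T_k}\ge b_k\ \text{ whenever $T_k<\infty$.}
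\]
The constraint for $k=n$ is automatic, so the case $n=1$ gives Theorem~1 and Proposition~1 of CS.

\section{Smooth frontiers}\label{sec:smooth}

In this section, we solve the test of Proposition~\ref{prop:exact} when the frontiers are \emph{smooth}: twice continuously differentiable on $(\us,u^0]$, with strictly negative second derivatives (one-sided at $u^0$). The speed limit then reads
\[
g_t:=F^{0\prime}(x_t)-F^{1\prime}(X_t)\ge0 ,
\]
and the contact times are those with $X_t>\us$ and $g_t=0$. Just after a contact time $t_0$, the quantity $s=F^{1\prime}(X_t)-F^{1\prime}(X_{t_0})$ rises strictly, so it may serve as a clock. Write $\gamma(s)=g_t$, and consider the initial-value problem
\begin{equation}\label{eq:ode}\tag{Z}
Z=\gamma Z'+(Z')^2\quad\text{and}\quad Z'\ge0\ \text{ a.e.},\qquad Z(0)=0,
\end{equation}
for a Lipschitz function $Z$ of $s$. Call a solution \emph{positive} if $Z>0$ on some interval $(0,\bar s]$.

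\begin{theorem}\label{thm:smooth}
Let the frontiers be smooth.
\begin{enumerate}[label=(\roman*),nosep]
\item A mechanism is undominated if and only if it is graduated and \eqref{eq:ode} has no positive solution at any contact time.
\item Suppose that the frontiers are also three times continuously differentiable on $(\us,u^0]$. Let $x$ be graduated, with $x_{t+h}=x_t+\dot x_th+O(h^2)$ as $h\downarrow0$ at each contact time $t$. Then $x$ is undominated if and only if
\[
F^{0\prime\prime}(x_t)\,\dot x_t\ \ge\ \tfrac32\,F^{1\prime\prime}(X_t)\,\dot X_t
\quad\text{at every contact time $t$.}
\]
\end{enumerate}
\end{theorem}

Here dots denote right-hand derivatives. The inequality says that $x_t$ falls at least $3/2$ times as fast as $\Gamma(X_t)$; the speed limit alone would require only a factor of one. The proof is in Appendix~\ref{app:smooth}.

\begin{proof}[Sketch proof]
Raise the discounted reward by $\eps Z(s)$ after a contact time. The principal gains $\eps\int(Z-\gamma Z')$, and bears a curvature cost of order $\eps^2\int(Z')^2$. If $x$ falls $\rho$ times as fast as the limit, then $\gamma(s)\approx(\rho-1)s$. Taking $Z=s^2$, the gain is about $\eps(3-2\rho)s^3/3$ and the cost is of order $\eps^2s^3$. So there is a stretch if $\rho<3/2$. A comparison principle shows that no other perturbation does better than the largest solution of \eqref{eq:ode}, which is zero if $\rho\ge3/2$.
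\end{proof}

\begin{example}\label{ex:quad}
Let $F^0(u)=2u-u^2/2$ and $F^1(u)=2+2u-u^2$ on $[0,2]$, with both equal to $-\infty$ elsewhere. Then $\us=0$, $u^1=1$, $u^0=2$ and $\Gamma(v)=\min\{2v,2\}$. For $k\ge1$, consider
\[
x_t=1-\tfrac1k+\left(1+\tfrac1k\right)e^{-krt},\qquad\text{so that}\qquad X_t=1-\tfrac1k+\tfrac1ke^{-krt}.
\]
We have $X_0=u^1$ and $g_t=(1-1/k)(1-e^{-krt})\ge0$, so all of these mechanisms are graduated. Time zero is a contact time, and the only one if $k>1$. There $F^{0\prime\prime}\dot x=(k+1)r$ and $F^{1\prime\prime}\dot X=2r$. Hence $x$ is undominated if and only if $k\ge2$. In particular, $x_t=2e^{-rt}$ is dominated, although it decreases from $u^0$ toward $\us$.

Next, let $x=2$ on $[0,T)$ and $x=1$ afterwards. This mechanism is graduated, has no contact times, and attains the first-best when $\tau=T$. It is thus optimal for the point mass at $T$. Yet its limit is not $\us$, and if $T=0$, it does not start at $u^0$.
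\end{example}

One case is not reduced to a formula. If the frontiers are neither smooth nor covered by Corollary~\ref{cor:poly}, and a graduated mechanism has contact times, then the exact test is the local one of Proposition~\ref{prop:exact}. By Theorem~\ref{thm:conv}, this concerns at most one discount rate for each flow.

\section{Application to unemployment insurance}\label{sec:ui}

In CS's application, the breakthrough is a job offer at wage $w$. The worker's utility is $u=\phi(C)-\kappa(L)$, where $C$ is consumption and $L$ is labour supply, with $\phi$ strictly concave and $\kappa$ strictly convex. The state's utility is $u+\lambda(wL-C)$. Let $B_t$ be the benefit paid at time $t$, and let $C_t$ be the after-tax income of a worker who starts a job at $t$. Under the assumptions of CS (\S7.1), the frontiers are strictly concave and differentiable, $\us=0$, and
\[
F^{0\prime}(x_t)=1-\frac{\lambda}{\phi'(B_t)},\qquad F^{1\prime}(X_t)=1-\frac{\lambda}{\phi'(C_t)} ;
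\]
see the first proof in Curello and Sinander (2025b). Let $C^0=(\phi')^{-1}(\lambda)$ be first-best consumption. The conditions $x_t\le u^0$, $X_0\ge u^1$ and $x_t\le\Gamma(X_t)$ become $B_t\le C^0$, $C_0\ge C^0$ and $B_t\le C_t$. Contact requires $B_t=C_t$. Theorem~\ref{thm:nec} and Proposition~\ref{prop:exact} therefore give:

\begin{corollary}
In every undominated scheme, benefits decrease over time, $B_0\le C^0\le C_0$, and $B_t\le C_t$ for all $t$. Conversely, a scheme with right-continuous decreasing benefits is undominated if $B_0\le C^0\le C_0$ and $B_t<C_t$ for all $t$.
\end{corollary}

These conditions can be checked without any estimate of job-finding rates. They also bear on schemes that pay $C^0$ up to a finite deadline and nothing afterwards. The reward in such a scheme falls to zero by the deadline. If $u^1>0$, then $C_t<C^0$ shortly before it, so the scheme is dominated.

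\appendix
\section*{Appendices}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

\subsection{Background and notation}\label{app:back}

\paragraph{Frontiers.}
Both frontiers are finite on $(0,u^0]$ and continuous on $[0,u^0]$, possibly with the value $-\infty$ at zero. The derivatives $F^{j+}$ and $F^{j-}$ are decreasing, finite on $(0,u^0)$, and respectively right- and left-continuous (Rockafellar, 1970, \S24). We have
\begin{equation}\label{eq:slopes}
F^{1-}(u)<F^{0+}(u)\quad\text{for all }u\in(\us,u^0).
\end{equation}
This is clear on $(u^1,u^0)$. If it failed somewhere, then the supremum $\hat u>\us$ of the points of failure would satisfy $F^{1+}(\hat u)\le F^{0+}(\hat u)\le F^{1-}(\hat u)$. The frontiers would then share a supergradient at $\hat u$, which is impossible.

By the definition of $\Gamma$, for $u\in[0,u^0)$ and $v\in(\us,u^0)$,
\begin{equation}\label{eq:gamma}
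u<\Gamma(v)\iff F^{0+}(u)>F^{1-}(v).
\end{equation}
The properties of $\Gamma$ listed in \S\ref{sec:nec} follow from \eqref{eq:slopes} and \eqref{eq:gamma}.

\paragraph{Present values.}
The present value $X$ of a mechanism is Lipschitz, with $\dot X=r(X-x)$ a.e. In particular, $x=v$ a.e.\ on any level set $\{X=v\}$. Conversely, a bounded Lipschitz $Y$ is the present value of $y=Y-\dot Y/r$, which is a mechanism if it lies in $[0,u^0]$. If $x$ is decreasing, then so is $X$, and $X\le x$; hence $\pi_t(x)$ is finite whenever $X_t>0$.

The \emph{$a$-path from $(t_0,v)$} is $P_t=a-(a-v)e^{r(t-t_0)}$ for $t\ge t_0$. It is the path that the present value follows while the flow equals $a$. If $v<a$, then it decreases strictly to $-\infty$.

When comparing mechanisms $x$ and $y$, we write
\[
D_t=e^{-rt}(Y_t-X_t),\qquad\text{so that}\qquad\dot D_t=-re^{-rt}(y_t-x_t).
\]

\paragraph{Flooring.}
Suppose that $\us>0$, and fix a common supergradient $\alpha^\star>0$ of the frontiers at $\us$. Both tilted frontiers $F^j_{\alpha^\star}$ are maximised at $\us$, and $F^1_{\alpha^\star}$ is strictly decreasing on $[\us,u^0]$ by \eqref{eq:slopes}. The \emph{floor} of a mechanism $x$ equals $\us$ on $\{X<\us\}$ and $x$ elsewhere. Its present value is $\max\{X,\us\}$, so it is weakly better than $x$ by \eqref{eq:tilt} with $\alpha=\alpha^\star$. If $\us=0$, each mechanism is its own floor.

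\begin{proof}[Proof of Lemma~\ref{lem:reduce}(b)]
Capping $x^0$ at $u^0$ preserves IC and is weakly better, so let $x^0\le u^0$. Put $\ell_s=e^{-rs}\min\{X^1_s,u^1\}$ and
\[
W^s_t=\begin{cases}\ell_s+r\int_t^se^{-r\sigma}x^0_\sigma\,\dd\sigma&\text{for }t\le s,\\ \ell_s-u^0(e^{-rs}-e^{-rt})&\text{for }t\ge s,\end{cases}
\qquad W_t=\sup_{s\ge0}W^s_t .
\]
Over any interval $[t,t']$, each $W^s$ falls by at least $r\int_t^{t'}e^{-r\sigma}x^0_\sigma\,\dd\sigma$ and by at most $u^0(e^{-rt}-e^{-rt'})$, so the same is true of $W$. Also $\ell_t\le W_t\le u^0e^{-rt}$. Hence $W_t=e^{-rt}X_t$ for a mechanism $x$ with $x^0\le x\le u^0$. For $t\le s$, IC gives $W^s_t\le e^{-rt}X^1_t$. For $t\ge s$, we have $W^s_t\le u^1e^{-rt}$. So $X_t$ lies between $X^1_t$ and $u^1$, and $(x,X)$ is weakly better than $(x^0,X^1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nec}}\label{app:nec}

Let $x$ be undominated. Step 0 is needed only because $F^0(0)$ may be $-\infty$.

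\paragraph{Step 0: $\pi_t(x)$ is finite whenever $X_t>0$.}
Suppose that $X_T>0$ and $\pi_T(x)=-\infty$. Then $\int_0^Te^{-rs}F^0(x_s)\,\dd s=-\infty$, so $F^0(0)=-\infty$, and $\pi_t(x)=-\infty$ for all $t\ge T$. On $[0,T]$, we have $X\ge\delta:=e^{-rT}X_T$. Choose $a>0$ so small that $ae^{rT}\le\delta/2$ and $\alpha:=F^{0+}(a)\ge F^{1-}(\delta/2)$. Let $y=\max\{x,a\}$ on $[0,T]$, and let $y$ be constant afterwards, at the level that makes $Y_0=X_0$. This is feasible, and $\delta/2\le Y\le X$ on $[0,T]$, because there $X_t-Y_t=r\int_0^te^{r(t-s)}(y_s-x_s)\,\dd s\in[0,\delta/2]$. Now $F^0_\alpha$ is increasing on $[0,a]$, and $F^1_\alpha$ is decreasing on $[\delta/2,\infty)$. So \eqref{eq:tilt} gives $\pi_t(y)\ge\pi_t(x)$ for $t\le T$. Since $\pi_t(y)$ is always finite, $y$ dominates $x$, a contradiction.

\paragraph{Step 1: $X_0\ge u^1$.}
Otherwise, let $y=u^0$ until the $u^0$-path from $(0,u^1)$ first meets $X$, and $y=x$ afterwards. Then $y\ge x$, and $X_t\le Y_t\le u^1$ until the meeting. So $y$ is weakly better than $x$, and strictly better at $t=0$.

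\paragraph{Step 2: $X\ge\us$.}
Suppose that $O=\{t:X_t<\us\}$ is non-empty, so that $\us>0$. Let $y$ be the floor of $x$. Each $\pi_t(y)$ is finite, by Step 0 applied at the last time in $[0,t]\setminus O$. (Zero belongs to this set by Step 1.) As $y$ is weakly better and $x$ is undominated, $\pi_t(x)=\pi_t(y)$ for all $t$. By \eqref{eq:tilt}, $X_t$ therefore maximises $F^1_{\alpha^\star}$ for all $t\in O$, and $x_t$ maximises $F^0_{\alpha^\star}$ for a.e.\ $t\in O$.

We have $x<\us$ on a non-null subset of $O$, since otherwise $\dot X\le r(X-\us)$ a.e.\ on $O$, which would drive $X$ to $-\infty$. So both tilted frontiers have a maximiser below $\us$. Then $F^1-F^0$ is constant on a left-neighbourhood of $\us$, contrary to assumption.

\paragraph{Step 3: $x_t\le\Gamma(X_t)$ for a.e.\ $t$ with $X_t>\us$.}
This is trivial where $X_t=u^0$. So fix $t_0$ with $v:=X_{t_0}\in(\us,u^0)$. Put $\alpha=F^{1-}(v)$ and $a=\Gamma(v)>v$, and let $P$ be the $a$-path from $(t_0,v)$. It suffices to show that $X\ge P$ on $[t_0,\infty)$, since comparing derivatives at $t_0$ then gives $x_{t_0}\le a$ whenever $\dot X_{t_0}=r(X_{t_0}-x_{t_0})$.

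If not, there is a bounded interval $(t_1,t_2)$ on which $X<P$, with equality at both ends. Let $y=a$ on this interval and $y=x$ elsewhere. Then $X<Y=P\le v$ on the interval, and $Y=X$ off it. Since $F^1_\alpha$ is increasing on $[0,v]$ and $a$ maximises $F^0_\alpha$ on $[0,u^0]$, $y$ is weakly better by \eqref{eq:tilt}. On $(t_1,t_2)$, $x$ has discounted average $a$ but is not constant, so $x<a$ on a non-null set. As $a$ is the \emph{least} maximiser, $F^0_\alpha(x)<F^0_\alpha(a)$ on that set. For $t<t_2$ close to $t_2$, $\pi_t(y)$ is finite by Step 0, and hence $\pi_t(y)>\pi_t(x)$. This is a contradiction.

\medskip
The last two steps use the following fact.

\begin{claim}
There are no mechanism $y$, bounded interval $(t_1,t_2)$ and $\alpha>0$ such that $Y=X$ off the interval, while on the interval $\us\le Y<X$ and $y$ maximises $F^0_\alpha$.
\end{claim}

\begin{proof}
Suppose otherwise. Let $a$ be the least maximiser of $F^0_\alpha$, and $b\le u^1$ the greatest maximiser of $F^1_\alpha$. It is enough to show that $Y\ge b$ on $(t_1,t_2)$. For then $F^1_\alpha(Y)>F^1_\alpha(X)$ there, so $y$ dominates $x$ by \eqref{eq:tilt} and Step 0.

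This is clear if $b\le\us$, so let $b>\us$. On $(\us,b]$, we have $F^{1-}\ge\alpha$ and hence $\Gamma\le a$. In particular $a\ge\Gamma(b)>b$. By Steps 2 and 3, and since $x=\us$ a.e.\ on $\{X=\us\}$, we have $x_t\le a$ for a.e.\ $t$ with $X_t\le b$. Now $D<0$ on $(t_1,t_2)$ and $D_{t_2}=0$, so $x>y\ge a$ on a non-null subset of every left-neighbourhood of $t_2$. Hence $X_{t_2}\ge b$. For $t\in(t_1,t_2)$, $Y_t$ is a weighted average of $X_{t_2}$ and of values of $y$ on the interval, all of which are at least $b$.
\end{proof}

\paragraph{Step 4: $x$ has a decreasing version.}
Define $W$ on $(0,1]$ by $W(e^{-rt})=e^{-rt}X_t$. Then $W'(e^{-rt})=x_t$ a.e., so we must show that $W$ is convex. If it is not, then it lies strictly above one of its chords on the interior of some interval $[e^{-rt_2},e^{-rt_1}]$. Let $a$ be the slope of this chord; $0<a<u^0$ because $x$ is not constant on $(t_1,t_2)$. Let $y=a$ on $(t_1,t_2)$ and $y=x$ elsewhere. Then $Y<X$ on the interval and $Y=X$ off it. Being an $a$-path, $Y$ is monotone on $[t_1,t_2]$, so $Y\ge\us$ by Step 2. This contradicts the claim, with $\alpha=F^{0+}(a)>0$.

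\paragraph{Step 5: conclusion.}
Take the right-continuous decreasing version of $x$, and note that $x\ge X\ge\us$. Suppose that $x_{t_1}\in(c,d)$, where $F^0$ is affine on $[c,d]\subseteq[\us,u^0]$, with slope $\alpha>0$. Then $x\in(c,d)$ on some interval $[t_1,t_2]$ with $t_2>t_1$. Let $y=d$ on $(t_1,T)$, $y=c$ on $[T,t_2)$, and $y=x$ elsewhere, with $T$ chosen so that $Y_{t_1}=X_{t_1}$. Then $D$ falls strictly on $(t_1,T)$ and rises strictly back to zero on $(T,t_2)$. Also $Y\ge\us$, because $y\ge\us$. This contradicts the claim, so $x$ takes values in $\EE$.

Finally, if $X_t>\us$, then $x_s\le\Gamma(X_s)\le\Gamma(X_t)$ for a.e.\ $s>t$ close to $t$, by Step 3. Right-continuity gives $x_t\le\Gamma(X_t)$. \qed

\subsection{Proof of Proposition~\ref{prop:opt}}\label{app:opt}

By Theorem~\ref{thm:nec}, $x$ is graduated. Its payoff $\Pi_G(x)$ is finite, being at least that of the constant mechanism $u^0$.

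\paragraph{The start.}
Suppose that $G(0)=0$ and $x_0<u^0$. Fix $\eta>0$ with $v:=x_0+\eta<u^0$. Let $y=x+\eta$ on $[0,\delta)$ and $y=x$ afterwards, and put $m=\eta(1-e^{-r\delta})$. For $t\ge\delta$, we have $\pi_t(y)\ge\pi_t(x)+F^{0-}(v)\,m$, where $F^{0-}(v)>0$. For $t<\delta$, we have $0\le D_t\le m$ and $Y_t\le v$, so $\pi_t(y)\ge\pi_t(x)-|F^{1-}(v)|\,m$. Since $G(\delta)\to0$ as $\delta\downarrow0$, we get $\Pi_G(y)>\Pi_G(x)$ for small $\delta$, a contradiction.

\paragraph{The end.}
Suppose that $G$ has unbounded support and $\bar u:=\lim_{t\to\infty}x_t>\us$. We perturb $x$ to $y_t=x_t+\eps e^{rt}\dot k_t/r$, so that $D=-\eps k$. The function $k$ equals one on $[T+1,T']$, falls linearly to zero on $[T',T'+1]$, and vanishes afterwards. Its earlier values depend on the case.

If $\bar u<u^0$, use \eqref{eq:slopes} to choose $\eta>0$ such that $I=[\bar u-\eta,\bar u+2\eta]\subseteq(\us,u^0)$ and $c:=F^{0+}(\bar u+2\eta)-F^{1-}(\bar u-\eta)>0$. Choose $T$ with $x_T\le\bar u+\eta$. Let $k$ vanish on $[0,T]$ and rise linearly on $[T,T+1]$. For small $\eps$, all of $x,X,y,Y$ lie in $I$ from $T$ on.

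If $\bar u=u^0$, then $x\equiv u^0$. Take $T=-1$, fix $v\in(u^1,u^0)$, and put $c:=-F^{1+}(v)>0$. For small $\eps$, both $y$ and $Y$ lie in $[v,u^0]$.

In either case, concavity gives $\pi_t(y)-\pi_t(x)\ge c\eps k_t$ for $t\le T'$. For $t>T'$, the difference is at least $-K\eps$. Here $K$ is three times a Lipschitz constant of the frontiers on $I$ in the first case, and $F^{0+}(v)$ in the second, so it does not depend on $T'$. Thus
\[
\Pi_G(y)-\Pi_G(x)\ge\eps\bigl(c\,[G(T')-G(T+1)]-K\,[1-G(T')]\bigr).
\]
As $G(T+1)<1$, this is strictly positive for large $T'$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:exact}}\label{app:exact}

Fix a graduated $x$. Given Theorem~\ref{thm:nec}, the proposition follows from three lemmata.

\begin{lemma}
If $x$ has a stretch, then it is dominated.
\end{lemma}

\begin{proof}
Let $y$ be a stretch, and choose $T$ such that $Y_T>X_T>\us$ and $\pi_t(y)\ge\pi_t(x)$ for all $t\le T$. Each $\pi_t$ is concave, so we may replace $y$ by $x+\eps(y-x)$ for small $\eps>0$, and thus assume that $Y_T<\Gamma(X_T)$. Let $\alpha\le F^{1-}(X_T)$ be the slope of the chord of $F^1$ from $X_T$ to $Y_T$. The least maximiser $a$ of $F^0_\alpha$ on $[0,u^0]$ then satisfies $a\ge\Gamma(X_T)>Y_T$.

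Let $T'$ be the first time at which the $a$-path from $(T,Y_T)$ meets $X$. Let $\hat y$ equal $y$ on $[0,T)$, $a$ on $[T,T')$, and $x$ afterwards. Then $\pi_t(\hat y)=\pi_t(y)$ for $t\le T$. Since $F^1_\alpha(Y_T)=F^1_\alpha(X_T)$, \eqref{eq:tilt} gives, for any $t\ge T$ with $\pi_t(x)$ finite,
\[
\pi_t(\hat y)-\pi_t(x)\ge r\int_T^te^{-rs}\bigl[F^0_\alpha(\hat y_s)-F^0_\alpha(x_s)\bigr]\dd s+e^{-rt}\bigl[F^1_\alpha(\hat Y_t)-F^1_\alpha(X_t)\bigr].
\]
The first term is non-negative by the choice of $a$. So is the second, because $X_t\le X_T$ and $X_t\le\hat Y_t\le Y_T$, while $F^1_\alpha$ is concave with equal values at $X_T$ and $Y_T$. Hence $\hat y$ is weakly better than $x$. The gap $\hat Y-X$ closes at $T'$, so $x<a$ on a non-null subset of $(T,T')$. For $t<T'$ close to $T'$, the first term is thus strictly positive and $\pi_t(\hat y)$ is finite, so $\pi_t(\hat y)>\pi_t(x)$.
\end{proof}

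\begin{lemma}
If $x$ is dominated, then it has a stretch at some $t_0$ with $X_{t_0}>\us$.
\end{lemma}

\begin{proof}
Let $y$ dominate $x$. By passing to its floor, assume that $Y\ge\us$. We have $D_0\le0$, since $F^1(Y_0)\ge F^1(X_0)$ and $X_0\ge u^1$. Let $t_0=\inf\{t:D_t>0\}\in[0,\infty]$.

We first show that $D=0$ on $[0,t_0)$. Suppose not, and let $J$ be a maximal subinterval of $[0,t_0)$ on which $N:=-D$ is strictly positive. Then $N$ tends to zero at the right end of $J$, whether that end is finite or not. On $[0,\sup J)$, we have $x\ge X>0$, so $\psi:=F^{0-}(x)$ is finite, non-negative, increasing and right-continuous. By concavity,
\[
\beta_t:=r\int_0^te^{-rs}\bigl[F^0(x_s)+\psi_s(y_s-x_s)-F^0(y_s)\bigr]\dd s
\]
has a non-negative integrand. Let $\omega$ be the modulus of continuity of $F^1$ on $[u^1,u^0]$. As $F^1$ is increasing on $[0,u^1]$, we have $F^1(Y_t)-F^1(X_t)\le\omega(X_t-Y_t)$ on $J$.

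Fix $t'\in J$. For $0<\eps<N_{t'}$, let $t$ be the first time after $t'$ at which $N_t=\eps$. Integrating by parts, and then using $N\ge\eps$ on $[t',t]$,
\begin{align*}
0\le\pi_t(y)-\pi_t(x)
&=\eps\psi_t-\psi_0N_0-\int_{(0,t]}N\,\dd\psi-\beta_t+e^{-rt}\bigl[F^1(Y_t)-F^1(X_t)\bigr]\\
&\le\eps\psi_{t'}-\psi_0N_0-\int_{(0,t']}N\,\dd\psi-\beta_{t'}+e^{-rt}\omega(\eps e^{rt}).
\end{align*}
Since $\omega$ is bounded and $\omega(0+)=0$, the last term vanishes as $\eps\downarrow0$, uniformly in $t$. Hence $\psi_0N_0$, $\int_{(0,t']}N\,\dd\psi$ and $\beta_{t'}$ are all zero, for every $t'\in J$. It follows that $\psi$ equals a constant $\alpha$ on $J$, and that both $x$ and $y$ maximise $F^0_\alpha$ a.e.\ on $J$.

If $0\in J$, then $\alpha=\psi_0=0$, so $x=y=u^0$ a.e.\ on $J$. This makes $N$ constant on $J$, which is impossible. Otherwise, $N$ vanishes at both ends of $J$. There are then times $s<s'$ in $J$ at which $x$ and $y$ maximise $F^0_\alpha$ and
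\[
y_{s'}<x_{s'}\le x_s<y_s .
\]
So $x_s$ is interior to an interval on which $F^0$ is affine. As $x_s\in\EE$ and $x_s<u^0$, this forces $x_s=\us$. But then $Y_s<X_s=\us$, a contradiction.

Thus $D=0$ on $[0,t_0)$. Since $y\ne x$, $t_0$ is finite, $Y=X$ on $[0,t_0]$, and $Y_t>X_t$ at times arbitrarily close to $t_0$. It remains to rule out $X_{t_0}=\us$. In that case $x=X=\us$ from $t_0$ on. If $\us=0$, then $Y_{t_0}=0$ forces $Y=0$ from $t_0$ on. If $\us>0$, then \eqref{eq:tilt} with $\alpha=\alpha^\star$ gives $\pi_t(y)<\pi_t(x)$ whenever $t>t_0$ and $Y_t>\us$. Both are contradictions.
\end{proof}

\begin{lemma}
If $X_{t_0}>\us$ and $t_0$ is not a contact time, then $x$ has no stretch at $t_0$.
\end{lemma}

\begin{proof}
Choose $v\in(\us,X_{t_0})$ with $x_{t_0}\le a:=\Gamma(v)$, and put $\alpha=F^{1-}(v)$. Suppose that $y$ is a stretch at $t_0$. Choose $t_1>t_0$ so that $X>v$ and $\pi(y)\ge\pi(x)$ on $[t_0,t_1]$. Let $T$ be the first time at which $D$ attains its maximum over this interval; then $D_T>0$. Since $F^1_\alpha$ is decreasing on $[v,\infty)$, \eqref{eq:tilt} gives
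\[
0\le\pi_T(y)-\pi_T(x)\le\Delta:=r\int_{t_0}^Te^{-rs}\bigl[F^0_\alpha(y_s)-F^0_\alpha(x_s)\bigr]\dd s .
\]
On $[t_0,T]$, the function $m:=F^{0-}(x)-\alpha$ is increasing and right-continuous. It is non-negative because $x\le a$, and strictly positive wherever $x<a$, by \eqref{eq:gamma}. By concavity and integration by parts,
\[
\Delta\le-\int_{t_0}^Tm\,\dd D=-m_{t_0}D_T-\int_{(t_0,T]}(D_T-D_s)\,\dd m_s .
\]
The right-hand side is strictly negative unless $m=0$ on $[t_0,T)$. In that case $x=a$ there, and $y<a$ on a non-null subset because $D_T>0$. As $a$ is the least maximiser of $F^0_\alpha$ on $[0,u^0]$, we again have $\Delta<0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

For a right-continuous decreasing $x$ and $\theta\in(0,1)$, the mechanism $x^\theta$ has flow $x_t$ at time $t/\theta$, and present value
\[
V_t(\theta):=r\int_0^\infty e^{-rs}x_{t+\theta s}\,\dd s\ \ge\ X_t .
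\]
Equality implies $x_{t+s}=x_{t+\theta s}=x_{t+\theta^2s}=\cdots$ for all $s$, so it holds only if $x$ is constant on $[t,\infty)$. By dominated convergence, $V_t(\theta)\to X_t$ as $\theta\uparrow1$.

Let $x$ be graduated. Then $x^\theta$ satisfies (a) and (b) of Definition~\ref{def:grad}. Fix $t$ with $V_t(\theta)>\us$. We shall find $v\in(\us,V_t(\theta))$ with $x_t\le\Gamma(v)$. This shows that $x^\theta$ satisfies (c) and has no contact times, so is undominated by Proposition~\ref{prop:exact}. If $x$ is not constant on $[t,\infty)$, take $v=X_t$. Otherwise $x_t=V_t(\theta)$, and any $v$ slightly below $x_t$ will do: either $x_t<\Gamma(x_t)$ and $\Gamma$ is left-continuous, or $x_t=u^0$ and $\Gamma=u^0$ on $(u^1,u^0]$.

Conversely, let $x^\theta$ be undominated, and hence graduated, for every $\theta\in(0,1)$. Then $x$ satisfies (a), and letting $\theta\uparrow1$ gives (b). Fix $t$ with $X_t>\us$. If $x$ is constant on $[t,\infty)$, then $x_t=X_t\le\Gamma(X_t)$. Otherwise, $\us<X_s<X_t$ for all $s>t$ close to $t$. For such an $s$, and $\theta$ close to one, we have $\us<V_s(\theta)<X_t$, so $x_s\le\Gamma(V_s(\theta))\le\Gamma(X_t)$. Letting $s\downarrow t$ gives (c). \qed

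\subsection{Proof of Theorem~\ref{thm:smooth}}\label{app:smooth}

Fix a graduated $x$ and a contact time $t_0$. Since $F^{1\prime}(X_{t_0})=F^{0\prime}(x_{t_0})\ge0$, we have $X_{t_0}\le u^1$, and $x_{t_0}>X_{t_0}$ by \eqref{eq:slopes}. Choose $t_1>t_0$ so that $x-X$ and $X-\us$ are bounded away from zero on $[t_0,t_1]$. The clock $s(t)$ is then an increasing bi-Lipschitz map from $[t_0,t_1]$ onto an interval $[0,\bar s]$. The function $\gamma$ is bounded, non-negative and right-continuous, and $\gamma(s)+s=F^{0\prime}(x_t)-F^{1\prime}(X_{t_0})$ is increasing. We shrink $t_1$ whenever convenient.

\paragraph{An expansion.}
Let $y$ be a mechanism with $Y=X$ on $[0,t_0]$. Regard $D$ as a function of $s$, with derivative $D'$. Let $Q_t\ge0$ be the amount by which $\pi_t(y)$ falls short of its tangent approximation at $x$. For $t\in[t_0,t_1]$,
\begin{equation}\label{eq:exp}
\pi_t(y)-\pi_t(x)=-\int_{t_0}^tF^{0\prime}(x)\,\dd D+F^{1\prime}(X_t)D_t-Q_t=\int_0^{s(t)}(D-\gamma D')-Q_t .
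\end{equation}
Here $|y-x|$ lies between two positive constant multiples of $|D'|$. For $x_t$ in a compact subset of $(\us,u^0]$, smoothness and concavity bound $F^0(x_t)+F^{0\prime}(x_t)(u-x_t)-F^0(u)$ below by a positive multiple of $(u-x_t)^2$, uniformly in $u\in[0,u^0]$. So there is a $c>0$ with
\begin{equation}\label{eq:Qlow}
Q_t\ge c\int_0^{s(t)}(D')^2 .
\end{equation}
If $y$ and $Y$ remain in a fixed compact subinterval of $(\us,u^0]$ on $[t_0,t_1]$, then Taylor's theorem and the inequality $D(s)^2\le\bar s\int_0^s(D')^2$ also give a $K$ with
\begin{equation}\label{eq:Qup}
Q_t\le K\int_0^{s(t)}(D')^2 .
\end{equation}

\paragraph{A comparison principle.}
Call a Lipschitz function $H$ on $[0,\bar s]$ a \emph{subsolution} if $H(0)=0$ and $\int_0^s[H-\gamma H'-(H')^2]\ge0$ for every $s$.

\begin{claim}
There is a solution of \eqref{eq:ode} that lies above every subsolution.
\end{claim}

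\begin{proof}
For $\eps>0$, let $Z_\eps$ solve $Z'=\tfrac12\bigl(\sqrt{\gamma^2+4Z}-\gamma\bigr)$ with $Z(0)=\eps$. The right-hand side is measurable in $s$, locally Lipschitz in $Z>0$, and between $0$ and $\sqrt Z$. So $Z_\eps$ exists, is unique and increasing, and satisfies the equation in \eqref{eq:ode}. Put
\[
\mu=\sqrt{\gamma^2+4Z_\eps}>0,\qquad\text{so that }\mu=\gamma+2Z_\eps'\text{ a.e.}
\]
The square root is increasing in $Z_\eps$, and is increasing and $1$-Lipschitz in $\gamma\ge0$. Since $\gamma(s)+s$ is increasing, so is the right-continuous function $\nu(s):=\mu(s)+s$.

Let $H$ be a subsolution, and $N=H-Z_\eps$. By concavity of $p\mapsto-\gamma p-p^2$, we have $H-\gamma H'-(H')^2\le N-\mu N'$. Integrating by parts,
\[
0\le\int_0^s(N-\mu N')=\int_{(0,s]}N\,\dd\nu-\mu(s)N(s)-\eps\mu(0).
\]
If $N$ had a first zero $s$, the right-hand side would be strictly negative there. Hence $H<Z_\eps$. As $\eps\downarrow0$, the functions $Z_\eps$ decrease to a limit above $H$, which solves \eqref{eq:ode} by dominated convergence.
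\end{proof}

\paragraph{Part (i).}
By Proposition~\ref{prop:exact}, we must show that $x$ has a stretch at $t_0$ exactly if \eqref{eq:ode} has a positive solution.

If $y$ is a stretch, then $H=cD$ is a subsolution by \eqref{eq:exp} and \eqref{eq:Qlow}, and it is strictly positive at points arbitrarily close to zero. The solution provided by the claim is increasing and lies above $H$, so it is positive.

Conversely, let $Z$ be a positive solution. Define $y$ by $D=0$ on $[0,t_0]$, $D_t=\eps Z(s(t))$ on $[t_0,t_1]$, and $y=Y_{t_1}$ afterwards. On $[t_0,t_1]$, we have $y\le x\le u^0$ and $X\le u^1<u^0$. So for small $\eps$, $y$ is a mechanism and \eqref{eq:Qup} applies. By \eqref{eq:exp} and \eqref{eq:ode},
\[
\pi_t(y)-\pi_t(x)\ge(\eps-K\eps^2)\int_0^{s(t)}(Z')^2\ge0\quad\text{on }[t_0,t_1]
\]
once $\eps\le1/K$. Thus $y$ is a stretch.

\paragraph{Part (ii).}
Let $\rho$ be the ratio of $F^{0\prime\prime}(x)\dot x$ to $F^{1\prime\prime}(X)\dot X>0$ at $t_0$. The regularity hypotheses give $\gamma(s)=(\rho-1)s+O(s^2)$.

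If $\rho<3/2$, then $\gamma(s)\le bs$ near zero for some $b<1/2$. The function $H(s)=ks^2$ with $k=(1-2b)/4>0$ satisfies $H-\gamma H'-(H')^2\ge ks^2(1-2b-4k)=0$. By the claim, \eqref{eq:ode} has a positive solution.

If $\rho\ge3/2$, then $\gamma(s)\ge\tfrac12s(1-Ms)$ near zero for some $M\ge0$. Let $Z$ solve \eqref{eq:ode}. Change variables to $\sigma=s/(1-Ms)$, and write $Z_\sigma$ for the derivative with respect to $\sigma$. Since $\dd\sigma/\dd s=(1-Ms)^{-2}\ge1$, we get
\begin{equation}\label{eq:sigma}
Z\ge\tfrac12\sigma Z_\sigma+Z_\sigma^2
\end{equation}
a.e.\ on some interval $(0,\bar\sigma]$. In particular $Z_\sigma\le\sqrt Z$. As $Z$ is increasing, this gives $Z\le\sigma\sqrt Z$, so $k:=\sup_{(0,\bar\sigma]}Z/\sigma^2$ is finite. Let $q\ge0$ solve $q/2+q^2=k$. By \eqref{eq:sigma}, $Z_\sigma\le q\sigma$. Integrating gives $k\le q/2=k-q^2$. Hence $q=k=0$, and $Z$ is not positive. Part (ii) now follows from part (i). \qed

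\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Armstrong, M., \& Vickers, J. (2010). A model of delegated project choice. \emph{Econometrica}, 78(1), 213--244.
\item B\"orgers, T., Li, J., \& Wang, K. (2024). Undominated mechanisms. Working paper.
\item Brown, L. D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. \emph{Annals of Mathematical Statistics}, 42(3), 855--903.
\item Curello, G., \& Sinander, L. (2025). Screening for breakthroughs. \emph{Theoretical Economics}, 20(4), 1323--1365. arXiv:2011.10090.
\item Curello, G., \& Sinander, L. (2025b). Screening for breakthroughs: Omitted proofs. arXiv:2104.02044.
\item Gan, T., \& Li, Y. (2026). Screening for choice sets. arXiv:2601.15580.
\item Manelli, A. M., \& Vincent, D. R. (2007). Multidimensional mechanism design: Revenue maximization and the multiple-good monopoly. \emph{Journal of Economic Theory}, 137(1), 153--185.
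\item Mishra, D., \& Patil, S. (2024). Undominated monopoly regulation. arXiv:2408.09473.
\item Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 58--73.
\item Rockafellar, R. T. (1970). \emph{Convex analysis}. Princeton University Press.
\end{list}

\end{document}
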